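# Pinched and smooth operators in the large-$N$ expansion of SU($N$) Yang-Mills-like theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bochicchio, Papinutto and Scardino have shown, through examples with up to four gluons, that the large-$N$ expansion of SU($N$) Yang-Mills (YM)-like theories requires pinched surfaces besides the smooth ones of 't Hooft. We determine exactly when this happens, for single-trace operators with any number $L$ of fields. Either an operator carries no pinch in any correlator at any order, or pinched tori lower its $2$-point function at relative order $1/N^2$. The operators of the first kind are spanned by traces of products of commutators and, for odd $L$, by the totally antisymmetric trace. For $L\ge5$ they outnumber the nested commutators, which were thought to be the only ones, and as $L\to\infty$ they fill a fraction $1/e$ of all single-trace color structures. Renormalization removes almost all of them. For each twist $L\ge4$ in pure YM theory, we prove that almost every eigenoperator of the planar one-loop mixing matrix of quasi-partonic operators has, at large spin, the same pinched contribution $-L/N^2$. We also find its lowest-order $2$-point function in this limit for every $N$.

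## 1. Introduction and outlook

In U($N$) YM theory, a connected $n$-point correlator of single-trace operators is a sum over smooth punctured surfaces, each weighted by $N$ to the power of its Euler characteristic [1]. Bochicchio, Papinutto and Scardino found that in the SU($N$) theory twist-2 operators also produce pinched tori [2]. They then exhibited pinched surfaces of higher genus in the lowest-order $2$-point functions of $3$- and $4$-gluon operators [3]. They proved that nested commutators produce no pinches, and concluded that the two expansions differ for all other operators, so that smooth topologies are generically incomplete.

The examples do not give the rule for a general correlator. Nor do they exclude cancellations among pinched diagrams, or say how generic the pinches are. The aim of this paper is to settle these points. Our results are the following.

1. To all orders, every correlator of single-trace operators is a sum over surfaces that are singular only at the punctures, with weights fixed by their genus.
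2. The leading pinched contribution to a $2$-point function is minus a sum of squares. If it vanishes, the operator carries no pinch in any correlator. We call such an operator *smooth*.
3. We find and count all smooth operators. Nested commutators exhaust them for $L\le4$, but not for $L\ge5$, which corrects the conclusion of [3].
4. For every twist $L\ge4$, smooth operators have density zero among the quasi-partonic operators that diagonalize the planar one-loop mixing. Almost all of these eigenoperators have a universal pinched sector at large spin.

The last two statements are our main results. The first two are built from known ingredients. The U(1) ghost and the traceless projection are used in [4–6], and touching surfaces from multi-trace vertices appear in [7].

The condition for smoothness is the photon decoupling identity for color structures [8], of which the nested commutators provide $(L-2)!$ solutions [9]. Its analog for words without a trace is solved by Specht's proper polynomials [10]. Cyclic words and their shuffles with single letters are studied in [11], where the antisymmetric trace of three letters appears as a signed volume. We treat the cyclic case with a Laplacian, following the method of [12–14]. For the fourth result we combine the classical limit of large-spin operators [15, 16] with the time averaging used in quantum ergodicity [17]. To our knowledge, Theorems 3 and 4 below are new.

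## 2. Plan of the paper

In section 3, we derive the expansion in pinched surfaces and the criterion for smoothness.

In section 4, we classify and count the smooth operators.

In section 5, we compute the pinched sector of renormalized quasi-partonic operators at large spin.

Section 6 contains our conclusions, and appendix A proves a trace formula needed in section 5.

## 3. Pinched surfaces to all orders

### 3.1 Operators and the traceless projection

By a YM-like theory we mean one whose fields take values in the Lie algebra and interact only through commutators. Examples are pure YM theory and its $\mathcal N=1,4$ supersymmetric extensions. We work in dimensionally regularized perturbation theory in the 't Hooft coupling $g$. The usual signs for permuting fermions are understood.

The *letters* $W^\alpha$ are the symmetrized covariant derivatives of the field strength and of the matter fields that are independent on shell [18]. They span a space $V$. We normalize them so that in the free U($N$) theory

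$$\langle (W^\alpha)^i_j(x)\,(W^\beta)^k_l(y)\rangle=\frac1N\,\delta^i_l\delta^k_j\,G^{\alpha\beta}(x-y). \tag{3.1}$$

Each vertex of the action then carries a factor $N$. A single-trace operator of length $L\ge2$ is

$$\mathcal O=\psi_{\alpha_1\dots\alpha_L}\operatorname{Tr}W^{\alpha_1}\cdots W^{\alpha_L}, \tag{3.2}$$

where $\psi\in V^{\otimes L}$ is cyclically invariant and independent of $N$ and $g$.

Let $\partial_\alpha$ generate the shift of $W^\alpha$ by a multiple of the unit matrix. It erases one letter $W^\alpha$ in all possible ways, with $\operatorname{Tr}1=N$.

Write $W^\alpha=\hat W^\alpha+w^\alpha 1$, with $w^\alpha=\operatorname{Tr}W^\alpha/N$. Commutators are traceless and do not depend on the trace parts. Hence $\hat W^\alpha$ is the letter of the SU($N$) theory, and $w^\alpha$ is an independent free field, which we call a photon. The SU($N$) correlators are therefore the U($N$) correlators of

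$$\mathcal O(\hat W)=\sum_{k=0}^L\frac{(-1)^k}{k!\,N^k}\operatorname{Tr}W^{\alpha_1}\cdots\operatorname{Tr}W^{\alpha_k}\;\partial_{\alpha_k}\cdots\partial_{\alpha_1}\mathcal O(W). \tag{3.3}$$

As in [3], the projection acts on the operator vertices and the propagator stays a double line.

### 3.2 Topology and weights

Take a closed oriented surface $\tilde\Sigma$, possibly disconnected, with $n$ disjoint groups of $b_1,\dots,b_n$ marked points. Identifying the points within each group gives a *pinched surface* $\Sigma$, in which $b_i$ sheets meet at the $i$-th puncture.

To smooth $\Sigma$, remove a small disk around each marked point and glue a sphere with $b_i$ holes to the $i$-th group. If $\Sigma$ is connected, we define its genus $p$ to be that of the smoothing:

$$2-2p=\chi(\tilde\Sigma)-2\sum_i(b_i-1). \tag{3.4}$$

For $b_i=2$, the singularity is a cycle pinched at a puncture, as in [2].

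**Theorem 1.** *To all orders in $g$, the connected SU($N$) correlator of single-trace operators of lengths $L_i$ is*

$$\langle\mathcal O_1\cdots\mathcal O_n\rangle_{\rm conn}=\sum_\Sigma N^{2-2p-n}\,\mathcal G_\Sigma . \tag{3.5}$$

*The sum runs over connected pinched surfaces with $b_i\le L_i$, and $\mathcal G_\Sigma$ is independent of $N$. The smooth surfaces add up to the U($N$) correlator.*

Indeed, a term of eq. (3.3) with $k<L$ has $b=k+1$ traces. The term with $k=L$ has $b=L$ traces and an extra factor $\operatorname{Tr}1=N$. In both cases its weight is $N^{1-b}$.

Regard each trace as a separate ribbon vertex. A Feynman diagram then tiles a closed surface $\tilde\Sigma$, on which the operator traces are marked points. Propagators give $N^{-1}$, while faces and unmarked vertices give $N$. The total weight is

$$N^{\chi(\tilde\Sigma)-\sum_ib_i}\prod_iN^{1-b_i}=N^{2-2p-n}.$$

The diagram is connected in space-time exactly when $\Sigma$ is connected. All $b_i$ equal $1$ exactly when $k=0$ at every insertion, which gives the U($N$) diagrams. This proves the theorem.

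The pinched terms can be summed. Insert $\mathcal O(W)=e^{w^\alpha\partial_\alpha}\mathcal O(\hat W)$ in the full U($N$) correlator and integrate over the photons. Their propagator is $G^{\alpha\beta}/N^2$ and their self-contractions vanish. Inverting the resulting relation gives

$$\Big\langle\prod_i\mathcal O_i\Big\rangle_{SU(N)}=\Big\langle\exp\Big(-\frac1{N^2}\sum_{i<k}G^{\alpha\beta}(x_i-x_k)\,\partial^{(i)}_\alpha\partial^{(k)}_\beta\Big)\prod_i\mathcal O_i\Big\rangle_{U(N)}, \tag{3.6}$$

where the exponential series terminates. This is the ghost representation of [4, 5], written for arbitrary operators.

### 3.3 The pinched sector cannot cancel

Choose the letters orthonormal in the radial quantization of the free theory. We write $\langle\mathcal O^\dagger\mathcal O\rangle$ for the lowest-order $2$-point function with the operators at infinity and at the origin. Its planar limit is the positive-definite norm $\|\mathcal O\|^2=L\|\psi\|^2$. For $\mathcal O\ne0$, define

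$$\rho(\mathcal O)=\frac{\sum_\alpha\|\partial_\alpha\mathcal O\|^2}{\|\mathcal O\|^2}=L\sum_{r=0}^{L-2}\frac{\langle\psi,z^r\psi\rangle}{\|\psi\|^2},\qquad z=(2\,3\cdots L). \tag{3.7}$$

The second form follows from $\partial_\alpha\mathcal O=L\,\psi_{\alpha\alpha_2\dots\alpha_L}\operatorname{Tr}W^{\alpha_2}\cdots W^{\alpha_L}$, whose planar contractions are the rotations $z^r$.

**Theorem 2.** *For $L\ge3$,*

$$\langle\mathcal O^\dagger\mathcal O\rangle_{SU(N)}-\langle\mathcal O^\dagger\mathcal O\rangle_{U(N)}=-\frac{\rho(\mathcal O)}{N^2}\|\mathcal O\|^2+O(N^{-4}). \tag{3.8}$$

*Moreover, the following are equivalent:*

- *(i) the $N^{-2}$ term in eq. (3.8) vanishes;*
- *(ii) $\partial_\alpha\mathcal O=0$ for all $\alpha$;*
- *(iii) $\mathcal O(\hat W)=\mathcal O(W)$, so that the puncture of $\mathcal O$ is nonsingular in every correlator, to all orders in $g$ and $1/N$.*

For the $2$-point function, eq. (3.6) reads

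$$\langle\mathcal O^\dagger\mathcal O\rangle_{SU(N)}=\sum_{k=0}^L\frac{(-1)^k}{k!\,N^{2k}}\sum_{\alpha_1\dots\alpha_k}\big\langle(\partial_{\alpha_1}\cdots\partial_{\alpha_k}\mathcal O)^\dagger\,\partial_{\alpha_1}\cdots\partial_{\alpha_k}\mathcal O\big\rangle_{U(N)}. \tag{3.9}$$

For $k<L$, the $k$-th term is $N^{-2k}$ times a polynomial in $N^{-2}$. The last term is of order $N^{2-2L}$. This gives eq. (3.8). Positivity of the norm shows that (i) implies (ii), and eq. (3.3) shows that (ii) implies (iii). Under (iii) the two correlators are equal, which gives (i).

For $L=2$ the term $k=2$ is also of order $N^{-2}$, and the difference is $-\|\mathcal O\|^2/N^2$, as found in [2]. No nonzero operator of length 2 is smooth.

The leading term in eq. (3.8) is unchanged if we add to $\mathcal O$ products of traces of length at least 2, with coefficients $O(1/N)$. The reason is that $k$ erasures can empty at most $\lfloor k/2\rfloor$ such traces, so the added terms change the difference by $O(N^{-3})$.

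## 4. All operators for which the SU($N$) and U($N$) expansions coincide

### 4.1 Color structures

For a nonempty set $S$ of labels, let $\mathcal A_S$ be the span of the words that use each label once, and $\mathcal C_S$ the span of the cyclic words. We declare these bases orthonormal and put $\mathcal A_\emptyset=\mathcal C_\emptyset=0$. The trace maps $\mathcal A_S$ onto $\mathcal C_S$. With $[L]=\{1,\dots,L\}$, the space $\mathcal C_{[L]}$ is spanned by the $(L-1)!$ single-trace color structures.

On both kinds of words we define two operations that commute with the trace. For $a\in S$, $\partial_a$ erases $a$. For $b\notin S$, $I_b$ inserts $b$ immediately after one of the letters, summed over the $|S|$ choices. Put

$$R=\sum_{a\in S}I_a\partial_a,\qquad K_L=\{c\in\mathcal C_{[L]}:\ \partial_ac=0\ \text{for all }a\}. \tag{4.1}$$

On cyclic words $I_a=\partial_a^\dagger$, so $R$ is Hermitian and nonnegative there, with kernel $K_L$.

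The operator (3.2) corresponds to the permutation-invariant vector

$$\Psi=\sum_{\sigma\in\mathfrak S_L}\sigma c_0\otimes\sigma\psi\ \in\ \mathcal C_{[L]}\otimes V^{\otimes L},\qquad c_0=(1\,2\cdots L).$$

The cyclic words that agree with $c_0$ after erasing the label $1$ are the $z^rc_0$. Eq. (3.7) therefore says that $\rho=\langle\Psi,R\Psi\rangle/\|\Psi\|^2$. In particular, the smooth operators are the invariant vectors of $K_L\otimes V^{\otimes L}$, for any field content.

Let $B_L\subset\mathcal A_{[L]}$ be the span of the products of commutators, where each factor is a simple or nested commutator of at least two labels. Let

$$\omega_L=\sum_{\sigma\in\mathfrak S_L}\operatorname{sgn}(\sigma)\operatorname{Tr}\lambda^{a_{\sigma(1)}}\cdots\lambda^{a_{\sigma(L)}}$$

be the totally antisymmetric trace of the generators $\lambda^a$.

**Theorem 3.** *For $L\ge2$,*

$$K_L=\begin{cases}\operatorname{Tr}B_L,&L\text{ even},\\ \operatorname{Tr}B_L\oplus\mathbb C\,\omega_L,&L\text{ odd},\end{cases} \tag{4.2}$$

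*and its dimension is*

$$d_L=\sum_{i=0}^{L-1}\frac{(-1)^i\,L!}{i!\,(L-i)}+(-1)^L\Big\lfloor\frac L2\Big\rfloor. \tag{4.3}$$

*The eigenvalues of $R$ are integers. Hence $\rho\ge1$ for every operator orthogonal to the smooth ones.*

### 4.2 Proof of the classification

The proof has five steps.

**Step 1: words without a trace** [10]. By the Poincaré-Birkhoff-Witt theorem, $\mathcal A_{[L]}$ has a basis of elements $a_1\cdots a_k\,u$. Here $a_1<\dots<a_k$ are single labels and $u$ is an ordered product of basis commutators. Erasure is a derivation that annihilates commutators, so it acts only on the prefix. The basis elements with $a$ in the prefix are sent by $\partial_a$ to distinct basis elements. Thus the common kernel of the $\partial_a$ in $\mathcal A_{[L]}$ is $B_L$.

**Step 2: a Laplacian.** Let $\mathcal M$ stand for $\mathcal A$ or $\mathcal C$. On $\mathcal M_S$, for $a\in S$ and $b\notin S$,

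$$\partial_bI_b=|S|,\qquad \partial_aI_b-I_b\partial_a=(a\to b), \tag{4.4}$$

where $(a\to b)$ replaces $a$ by $b$. To see the second relation, note that inserting $b$ after a letter other than $a$ commutes with erasing $a$. Inserting $b$ after $a$ and then erasing $a$ gives the replacement.

Introduce anticommuting variables $\theta_a$, and define

$$\mathcal M^i=\bigoplus_{S\subset[L],\ |S|=L-i}\mathcal M_S\prod_{b\notin S}\theta_b,\qquad d=\sum_a\theta_a\partial_a,\qquad \delta=\sum_bI_b\frac{\partial}{\partial\theta_b}.$$

The group $\mathfrak S_L$ relabels both the words and the $\theta$'s, and it commutes with $d$ and $\delta$. Erasures commute, so $d^2=0$, and $\Delta=d\delta+\delta d$ commutes with $d$.

We evaluate $\Delta$ on the summand $S$. The terms with $a=b\in S$ give $R$. Those with $a=b\notin S$ give $|S|\,(L-|S|)$. Each pair $a\in S$, $b\notin S$ gives

$$\theta_a\frac{\partial}{\partial\theta_b}\,(\partial_aI_b-I_b\partial_a),$$

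which by eq. (4.4) is the transposition $(ab)$. Hence

$$\Delta=R+Y,\qquad Y=\sum_{a<b}\big(1+(ab)\big)P_{ab}, \tag{4.5}$$

where $P_{ab}$ projects on the summands with exactly one of $a,b$ in $S$. The operator $R$ preserves each summand and commutes with relabelings, so it commutes with $Y$.

**Step 3: the spectrum.** Every term of $Y$ is Hermitian and nonnegative. Suppose that $Yv=0$, with $v\in\mathcal M^i$ and $1\le i\le L-1$. Then the components of $v$ obey

$$(ab)\,v_S=-v_{(ab)S}\qquad(a\in S,\ b\notin S).$$

For $a,a'\in S$, choose $b\notin S$ and write $(aa')=(a'b)(aa')(ab)$. Each of the three successive factors exchanges a label in the word with a label outside it. Thus $(aa')v_S=-v_S$. A transposition of two labels outside $S$ gives $-1$ because the $\theta$'s anticommute. So $v$ is totally antisymmetric.

Let $Z_X$ be the sum of the transpositions within a set $X$. On the summand $S$,

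$$Y=i(L-i)+Z_{[L]}-Z_S-Z_{[L]\setminus S}.$$

Such sums have integer eigenvalues, namely sums of contents of Young diagrams. The last two terms together define an $\mathfrak S_L$-equivariant operator, which commutes with $Z_{[L]}$. Hence $Y$ has integer eigenvalues.

We now show by induction on the length that the eigenvalues of $R$ are nonnegative integers, for both $\mathcal A$ and $\mathcal C$. For length one, $R=0$. On $\mathcal M^0$ we have $R=\delta d=\Delta$. If $Rv=\nu v$ with $\nu\ne0$ and $v\neq0$, then $dv\neq0$ and $\Delta\,dv=\nu\,dv$. By eq. (4.5), $\nu$ is an eigenvalue of $R$ at length $L-1$ plus an eigenvalue of $Y$. This completes the induction.

Let a prime denote the sum of all isotypic components other than the totally antisymmetric one. We have shown that $\Delta$ is invertible on $(\mathcal M^i)'$ for every $i\ge1$.

**Step 4: removing the trace.** Given $c\in K_L'$, choose $w\in(\mathcal A^0)'$ with $\operatorname{Tr}w=c$, and put

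$$\tilde w=w-\delta\Delta^{-1}dw.$$

Since $d\Delta^{-1}dw=0$, we have $d\tilde w=dw-\Delta\Delta^{-1}dw=0$. By step 1, $\tilde w\in B_L$. Moreover, $\operatorname{Tr}\tilde w=c-\delta\Delta^{-1}dc=c$. Therefore $K_L'\subset\operatorname{Tr}B_L\subset K_L$.

It remains to treat the antisymmetric part. A cyclic shift of $m$ labels has sign $(-1)^{m-1}$. So the antisymmetric part of $\mathcal C_{[m]}$ is spanned by $\omega_m$ for odd $m$ and vanishes for even $m$. This proves eq. (4.2) for even $L$.

For odd $L$, $\partial_a\omega_L$ is antisymmetric of even length, so it vanishes and $\omega_L\in K_L$. On the other hand, $\partial_a$ sends the antisymmetrized *word* of odd length $L$ to $\pm$ the antisymmetrized word of length $L-1$, which is nonzero. Thus $B_L$ has no antisymmetric part, and $\omega_L\notin\operatorname{Tr}B_L$. This proves eq. (4.2) for odd $L$.

**Step 5: counting.** If $v\in(\mathcal C^i)'$ with $i\ge1$ and $dv=0$, then $v=d(\delta\Delta^{-1}v)$. The primed complex is therefore exact except at $i=0$, and $\dim K_L'$ is its Euler characteristic.

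By Frobenius reciprocity, the antisymmetric part of $\mathcal C^i$ has dimension $\epsilon_{L-i}$, where $\epsilon_m=1$ for odd $m$ and $0$ for even $m$. Hence

$$d_L=\epsilon_L+\sum_{i=0}^{L-1}(-1)^i\Big[\binom Li(L-i-1)!-\epsilon_{L-i}\Big].$$

The $\epsilon$ terms add up to $L/2$ for even $L$ and to $-(L-1)/2$ for odd $L$. This is eq. (4.3), and the proof is complete.

### 4.3 How generic the pinches are for bare operators

Eq. (4.3) gives the following values.

| $L$ | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|
| all structures, $(L-1)!$ | 2 | 6 | 24 | 120 | 720 | 5040 |
| smooth structures, $d_L$ | 1 | 2 | 7 | 38 | 227 | 1628 |
| nested commutators, $(L-2)!$ | 1 | 2 | 6 | 24 | 120 | 720 |

After division by $(L-1)!$, the $i$-th term of eq. (4.3) is $\frac{(-1)^i}{i!}\frac L{L-i}$. Since $\frac L{L-i}\le i+1$, dominated convergence gives

$$\lim_{L\to\infty}\frac{d_L}{(L-1)!}=\frac1e. \tag{4.6}$$

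Nested commutators account only for the fraction $1/(L-1)$.

The same count gives the distribution of the number of sheets. Let $\mathcal F_k\subset\mathcal C_{[L]}$ be the subspace annihilated by any $k+1$ erasures, with $\mathcal F_{-1}=0$. By eq. (3.3), its elements produce at most $k+1$ sheets. The $k$-fold erasures embed $\mathcal F_k/\mathcal F_{k-1}$ in $\binom Lk$ copies of $K_{L-k}$. With $d_1=1$, it follows that

$$\frac{\dim\mathcal F_k/\mathcal F_{k-1}}{(L-1)!}\le\frac1{k!}\,\frac L{L-k}\,\frac{d_{L-k}}{(L-k-1)!}\,,\qquad 0\le k\le L-1.$$

The right-hand side tends to $e^{-1}/k!$ and is at most $(k+1)/k!$, so its sum over $k$ tends to $1$. The left-hand sides sum to exactly $1$. Each of them must therefore tend to $e^{-1}/k!$. Thus the maximal number of extra sheets is asymptotically Poisson distributed with mean one.

## 5. The pinched sector of renormalized quasi-partonic operators

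### 5.1 One-loop mixing

We now specialize to pure YM theory and to the letters $D_+^nF$ and $D_+^n\bar F$, where $F,\bar F$ are the two helicity components of $F_{+\perp}$. Each helicity forms an $SL(2,\mathbb R)$ module of conformal spin $3/2$, and the twist of an operator equals its length $L$. The subspace $\mathcal H_\ell\subset V^{\otimes L}$ with $\ell$ derivatives has dimension

$$D_\ell=2^L\binom{\ell+L-1}{L-1}.$$

Its cyclic vectors represent the single-trace collinear primaries of spin at most $L+\ell$, each with the appropriate number of total derivatives.

All but a fraction $O(1/\ell)$ of the basis vectors of $\mathcal H_\ell$ have distinct letters and lie in free orbits of $\mathfrak S_L$. Each free orbit gives $(L-1)!$ operators, with a smooth subspace of dimension $d_L$. So a fraction $d_L/(L-1)!$ of the bare operators is smooth as $\ell\to\infty$.

Quasi-partonic operators of a given twist close under one-loop renormalization [19]. Their planar mixing matrix is

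$$\frac{g^2}{8\pi^2}\,H,\qquad H=\sum_{i=1}^Lh_{i,i+1},\qquad L+1\equiv1. \tag{5.1}$$

The Hermitian kernel $h$ is symmetric in its two sites. On a pair of conformal spin $J=m+3$, with $m=0,1,\dots$ and $s=m+2$, its eigenvalues are [18, eqs. (4.4) and (4.8)]

$$\begin{aligned}&2S_1(s)-\tfrac{11}6&&\text{for equal helicities},\\&S_1(s-2)+S_1(s+2)-\tfrac{11}6\pm\frac6{(s-1)s(s+1)(s+2)}&&\text{for opposite helicities},\end{aligned}$$

with $S_1(s)=\sum_{k\le s}1/k$. We only need the consequence

$$h=2\log J+\kappa+O(1/J), \tag{5.2}$$

where the constant $\kappa$ is the same in all channels. We call the cyclic eigenvectors of $H$ *eigenoperators*. They are the single-trace operators that renormalize multiplicatively at one loop in the planar limit.

### 5.2 A universal pinched sector

**Theorem 4.** *Fix $L\ge4$. For each $\ell$, choose any orthonormal basis of eigenoperators with $\ell$ derivatives and definite parity $\eta=\pm1$ under reversal of the trace. As $\ell\to\infty$, the following limits hold uniformly outside a vanishing fraction of the basis:*

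$$\rho(\mathcal O)\to L \tag{5.3}$$

*and, for each $N$,*

$$\langle\mathcal O^\dagger\mathcal O\rangle_{SU(N)}\to\Big(1-\frac1{N^2}\Big)^L+(-1)^L\frac{N^2-1}{N^{2L}}+\eta\,\frac{N^2-1}{2N^{2L-1}}\Big[(N-1)^{L-1}+(-1)^L(N+1)^{L-1}\Big]. \tag{5.4}$$

*Moreover, any space of smooth operators in $\mathcal H_\ell$ that is invariant under $H$ has dimension $o(D_\ell)$.*

We first show that most permutations of the gluons have vanishing expectation value in almost all eigenoperators. We then compute the color factors of the remaining ones.

**Step 1: permutations.** Let $\pi\in\mathfrak S_L$ be neither a rotation nor a reflection of the trace. We claim that, uniformly over all orthonormal sets $\{\psi_\nu\}$ of eigenvectors of $H$ in $\mathcal H_\ell$,

$$\frac1{D_\ell}\sum_\nu|\langle\psi_\nu,\pi\psi_\nu\rangle|^2\to0. \tag{5.5}$$

Let $\tau$ be the trace on $\mathcal H_\ell$ divided by $D_\ell$, and define

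$$\pi_T=\frac1{2T}\int_{-T}^Tdt\;e^{itH}\pi\,e^{-itH}.$$

In an eigenvector, $\pi_T$ and $\pi$ have the same expectation value. The left-hand side of eq. (5.5) is therefore at most

$$\tau(\pi_T^\dagger\pi_T)=\frac1{4T^2}\int_{-T}^T\!dt\int_{-T}^T\!dt'\;\tau\big(e^{i(t-t')H'}e^{-i(t-t')H}\big),\qquad H'=\pi^{-1}H\pi. \tag{5.6}$$

Here $H$ and $H'$ are sums of $h_e$ over the edges $e$ of two polygons $\Gamma$ and $\Gamma'$ through the $L$ sites. By the assumption on $\pi$, the two edge sets differ.

Let $\mu$ be the uniform probability measure on the simplex $x_i\ge0$, $\sum_ix_i=1$, times the uniform probability measure on angles $\varphi_1,\dots,\varphi_L$. Put

$$u_{ik}=2x_ix_k\big(1-\cos(\varphi_i-\varphi_k)\big),\qquad \mathcal E=\sum_{e\in\Gamma'}\log u_e-\sum_{e\in\Gamma}\log u_e.$$

In appendix A we prove that, for every real $t$,

$$\lim_{\ell\to\infty}\tau\big(e^{itH'}e^{-itH}\big)=\int d\mu\;e^{it\mathcal E}. \tag{5.7}$$

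By dominated convergence, eq. (5.6) tends to $\int d\mu\,\big(\frac{\sin T\mathcal E}{T\mathcal E}\big)^2$. As $T\to\infty$, this tends to the measure of the set $\mathcal E=0$.

That set has measure zero. Choose an edge $\{i,k\}$ of $\Gamma$ that is not in $\Gamma'$. Take all $x_j>0$, with $\varphi_i=\varphi_k$ and no other coincidence among the angles. At this point $\prod_\Gamma u_e$ vanishes and $\prod_{\Gamma'}u_e$ does not. Their difference is thus a nonzero real-analytic function, whose zeros have measure zero. This proves eq. (5.5).

**Step 2: color factors.** A cyclic orbit of basis vectors has at most $L$ elements, so the chosen basis has at least $D_\ell/L$ members. By eq. (5.5) and Markov's inequality, outside a vanishing fraction of it all the expectation values in step 1 tend uniformly to zero.

For $1\le r\le L-2$, the permutation $z^r$ fixes the site $1$ and is not the identity. The only reflection fixing that site exchanges $2$ and $L$. A power of $z$ that sends $2$ to $L$ sends $L$ to $L-1$, which differs from $2$ when $L\ge4$. Hence step 1 applies to every $z^r$ with $r\neq0$, and eq. (3.7) gives eq. (5.3).

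An $H$-invariant space of smooth operators has an orthonormal basis of eigenvectors with $\rho=0$, that is, with $\sum_{r\ge1}\langle\psi_\nu,z^r\psi_\nu\rangle=-1$. By eq. (5.5), there are only $o(D_\ell)$ of them.

Finally, Wick's theorem gives

$$\langle\mathcal O^\dagger\mathcal O\rangle=\sum_{\pi\in\mathfrak S_L}c_\pi(N)\,\langle\psi,\pi\psi\rangle,\qquad L\|\psi\|^2=1,$$

with color factors $c_\pi$ independent of $\ell$. Only the $L$ rotations and the $L$ reflections survive in the limit, which equals $c_{\rm rot}+\eta\,c_{\rm refl}$.

Two traces joined by $m$ double lines give $N^m$ for a rotation, except that $m=0$ gives $N^2$. For a reflection they give $v_m=N$ for odd $m$ and $v_m=N^2$ for even $m$. Each U(1) subtraction removes one line and gives a factor $-1/N$. Thus

$$c_{\rm rot}=\frac1{N^L}\Big[\Big(N-\frac1N\Big)^L+\frac{N^2-1}{(-N)^L}\Big],\qquad c_{\rm refl}=\frac1{N^L}\sum_{k=0}^L\binom Lk\frac{v_{L-k}}{(-N)^k}.$$

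Substituting $v_m=\frac12N(N+1)+\frac12(-1)^mN(N-1)$ gives eq. (5.4) and completes the proof.

In the U($N$) theory the same argument gives the limit $1+\eta\,v_LN^{-L}$, which is $1+O(N^{-4})$ for $L\ge5$. For these twists, the pinched tori supply the entire $1/N^2$ term of the lowest-order $2$-point function of a typical eigenoperator at large spin.

### 5.3 The exceptions

The condition $L\ge4$ is necessary. For $L=3$, $z$ is a reflection and $\rho=3(1+\eta)$. The $f^{abc}$ operators are then smooth, and charge conjugation keeps them from mixing with the $d^{abc}$ operators.

Smooth eigenoperators can also occur at higher twist. Consider

$$\operatorname{Tr}\,[F,\bar F]^3=3\operatorname{Tr}\big(FF\bar F\bar FF\bar F-FF\bar FF\bar F\bar F\big). \tag{5.8}$$

It is smooth by Theorem 3. It is odd under charge conjugation $W\to-W^T$, whereas the nested-commutator operators of [3] are even. Hence it lies outside their span.

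Among cyclic words of length at most six in two letters, the two words in eq. (5.8) are the only ones that differ from their reversals. So eq. (5.8) is the only odd operator, single-trace or not, with three $F$'s, three $\bar F$'s and no derivatives. It therefore renormalizes multiplicatively at one loop for every $N$. Its scalar counterpart is a known exceptional state of the $\mathcal N=4$ theory [20].

## 6. Conclusions

We have determined which single-trace operators require pinched surfaces in SU($N$) YM-like theories. The answer holds to all orders and is decided by the single nonnegative number $\rho(\mathcal O)$. This number vanishes exactly on combinations of traces of products of commutators and of odd antisymmetric traces.

These operators fill a finite fraction of the bare ones, tending to $1/e$ at large length. The generic incompleteness of smooth topologies proposed in [3] holds with density one only after renormalization. For each twist $L\ge4$, almost every quasi-partonic eigenoperator is pinched, with a relative contribution that tends to $-L/N^2$ at large spin.

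Theorem 4 concerns one-loop planar mixing and lowest-order $2$-point functions in pure YM theory. It shows that smooth eigenoperators are rare, but it does not list them. Finding all of them remains an open problem.

## A. The large-spin limit of traces

We prove eq. (5.7) first with polynomials in place of the logarithms, and then remove this approximation.

**Polynomials.** In the orthonormal basis $|n\rangle$ of letters with $n$ derivatives and fixed helicity, the collinear generators are

$$X^0|n\rangle=(n+\tfrac32)|n\rangle,\qquad X^+|n\rangle=\sqrt{(n+1)(n+3)}\,|n+1\rangle,\qquad X^-=(X^+)^\dagger.$$

The rescaled Casimir operator of a pair is

$$q_{ik}=\frac{J_{ik}(J_{ik}-1)}{\ell^2}=\frac1{\ell^2}\Big(\tfrac32+2X_i^0X_k^0-X_i^+X_k^--X_i^-X_k^+\Big).$$

It is bounded uniformly in $\ell\ge1$, because $J_{ik}\le\ell+3$.

Put $x_i=n_i/\ell$. Up to uniform errors $O(1/\ell)$, the diagonal entries of $q_{ik}$ are $2x_ix_k$. Its other nonzero entries are $-x_ix_k$, and they move one derivative between $i$ and $k$.

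In a product of a fixed number of $q$'s, the $x_i$ change by $O(1/\ell)$. The trace selects the sequences of moves with zero net displacement. Integration over the angles selects the same sequences if a move from $k$ to $i$ carries the phase $e^{i(\varphi_i-\varphi_k)}$. The average over the $n_i$ is a Riemann sum on the simplex. Therefore

$$\tau(q_{e_1}\cdots q_{e_r})\to\int d\mu\;u_{e_1}\cdots u_{e_r}. \tag{A.1}$$

Let $P$ be a real polynomial. Expanding the exponentials, whose series converge uniformly in $\ell$, we obtain eq. (5.7) with $h_e$ replaced by $P(q_e)$ and $\log u_e$ by $P(u_e)$.

**The spin of one pair.** The product of two modules of conformal spin $3/2$ contains each $J=m+3$ once. The fraction of $\mathcal H_\ell$ on which $J_e=m+3$ is thus

$$\binom{\ell-m+L-2}{L-2}\Big/\binom{\ell+L-1}{L-1}\le\frac{L-1}\ell,\qquad 0\le m\le\ell. \tag{A.2}$$

By eq. (A.1) and uniform boundedness, the spectral distribution of $q_e$ converges to the distribution of $u_e$. Eq. (A.2) then shows that $\sqrt{u_e}$ has a density on $[0,1]$ bounded by $L-1$.

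**The logarithm.** Define $\|A\|_2^2=\tau(A^\dagger A)$ and

$$\varepsilon^2=(L-1)\int_0^1dy\,\big(2\log y-P(y^2)\big)^2.$$

Polynomials in $y^2$ are dense in $L^2[0,1]$, so $\varepsilon$ can be made arbitrarily small. Eqs. (5.2) and (A.2), together with the density bound, give

$$\limsup_{\ell\to\infty}\big\|h_e-2\log\ell-\kappa-P(q_e)\big\|_2\le\varepsilon,\qquad \big\|\log u_e-P(u_e)\big\|_{L^2(\mu)}\le\varepsilon.$$

In the first bound, the remainder in eq. (5.2) has squared norm $O(1/\ell)$. The Riemann sums converge because $\log^2y$ is integrable and monotone on $(0,1]$.

For Hermitian $A$ and $B$, Duhamel's formula gives $\|e^{itA}-e^{itB}\|_2\le|t|\,\|A-B\|_2$. The constants $2\log\ell+\kappa$ cancel between $H$ and $H'$, since both have $L$ edges. As $\ell\to\infty$, each side of eq. (5.7) therefore differs from its polynomial version by at most $2L|t|\varepsilon$. Letting $\varepsilon\to0$ proves eq. (5.7).
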